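\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Finitely generated modules for semilinear clannish algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10; Secondary 13C05, 16S36.}
\keywords{Clannish algebra, String algebra, Quadratic extension, Dedekind-like ring}

\begin{abstract}
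We classify the finitely generated modules for semilinear clannish algebras over an arbitrary division ring. The quadratic polynomials attached to the special loops may be singular, and may involve derivations. The finite-dimensional case proves a conjecture of Bennett-Tennenhaus and Crawley-Boevey. The method also classifies the finitely generated modules for unsplit local Dedekind-like rings, including the inseparable ones left aside by Klingler and Levy.
\end{abstract}
\maketitle

\section{Introduction}
Semilinear clannish algebras were introduced by Bennett-Tennenhaus and Crawley-Boevey \cite{BC}. They include string algebras \cite{BR} and clannish algebras \cite{CB89}, and they allow the arrows to act semilinearly over a division ring. In \cite{BC} the finite-dimensional indecomposable modules are classified when the quadratic polynomials attached to the special loops are normal, semisimple and non-singular, the last condition meaning that the constant term is non-zero. It is conjectured in \cite[Remark 2.5(ii)]{BC} that non-singularity is not needed.

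We prove this conjecture as part of a theorem which goes further in two directions. It classifies all finitely generated modules, and it lets a special loop generate any quadratic ring extension of the division ring.

Fix a division ring $K$ and a finite quiver $Q$, with head and tail maps $h,t$. Declare some loops to be \emph{special}, and the remaining arrows to be \emph{ordinary}. Attach to each arrow $a$ an automorphism $\sigma_a$ of $K$. Attach to each special loop $s$ also a $\sigma_s$-derivation $\delta_s$ and a monic quadratic $q_s\in K[x;\sigma_s,\delta_s]$. Let $Z$ be a set of paths of length at least two. Consider the ring $R$ generated by $K$, by orthogonal idempotents $e_\ell$ ($\ell\in Q_0$) which commute with $K$ and have sum $1$, and by the arrows $a=e_{h(a)}ae_{t(a)}$, subject to
\[
a\lambda=\sigma_a(\lambda)a,\qquad s\lambda=\sigma_s(\lambda)s+\delta_s(\lambda)e_{h(s)},\qquad q_s(s)e_{h(s)}=0,\qquad r=0
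\]
for $a$ ordinary, $s$ special, $\lambda\in K$ and $r\in Z$. We call $R$ a \emph{semilinear clannish algebra} if the following hold.
\begin{itemize}
\item[(1)] No path in $Z$ begins or ends with a special loop, or contains the square of one.
\item[(2)] Each vertex is the head of at most two arrows and the tail of at most two arrows.
\item[(3)] If $a$ is ordinary, then at most one path $ca$ and at most one path $ac$ of length two lie outside $Z$.
\end{itemize}
The algebras of \cite{BC} are those with all $\delta_s=0$. Put $S_s=K[x;\sigma_s,\delta_s]/\ideal{q_s}$. We say that the presentation of $R$ is \emph{standard} if each $S_s$ is semisimple of dimension two over $K$, and no vertex carries two special loops. This is only a normalization. By Lemma~\ref{l:standard}, every semilinear clannish algebra is the product of one with a standard presentation and of free products $S_s*_KS_{s'}$. The latter are among the parameterizing rings of the classification, whose modules we take as given, as in \cite{BC}.

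In \S\ref{s:words} we recall strings and bands, and define `descending strings', which are the strings together with certain infinite words. To each descending string or band $w$ we associate in \S\ref{s:modules} a ring $R_w$, and to each $R_w$-module $V$ an $R$-module $M(w,V)$.

\begin{maintheorem}
Let $R$ be a semilinear clannish algebra with a standard presentation. Take one $w$ from each equivalence class of descending strings and bands, and one $V$ from each isomorphism class of indecomposable $R_w$-modules of finite dimension over $K$. The resulting modules $M(w,V)$ are finitely generated, indecomposable and pairwise non-isomorphic. Every finitely generated $R$-module is isomorphic to a finite direct sum of them, and the summands are unique up to order.
\end{maintheorem}

If all $\delta_s$ vanish and $w$ is a string or band, then $M(w,V)$ is the module $M(C_w)\otimes_{R_w}V$ of \cite{BC}; see Remark~\ref{r:compare}. The conjecture follows.

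\begin{maincorollary}
The Main Theorem of \cite{BC} holds without the hypothesis of non-singular type.
\end{maincorollary}

Some cases were known. When the centre of $K$ has at least three elements, a change of generators makes the $q_s$ non-singular \cite[Remark 2.5(ii)]{BC}. Hansper \cite{Han} classified the finite-dimensional modules for clannish algebras over any field when all $q_s=x^2-x$, using work of Bondarenko \cite{Bon}. For string algebras over a field, the finitely generated modules were classified by Crawley-Boevey \cite{CB18}. That paper also treats infinite quivers and artinian modules, which we do not.

The proofs in \cite{BC,CB89,CB18} use functorial filtrations. Ours rests on the older idea of a self-reproducing matrix problem, due to Nazarova and Roiter \cite{NR} and developed by Bondarenko \cite{Bon} and Deng \cite{Deng}. We use a basis-free reduction step, which refines all the filtrations in a representation at once and never inverts a special loop. The splitting lemmas of \cite{BC} are replaced by one application of Frobenius reciprocity, Lemma~\ref{l:frobenius}. For a finite-dimensional module the reduction stabilizes. For a finitely generated module it need not, but after finitely many steps the infinite-dimensional part consists of free modules over skew polynomial rings. These can be cut off and then reattached.

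Derivations are needed for inseparable field extensions. Klingler and Levy \cite{KL} described the finitely generated modules for the complete local commutative noetherian rings which are not finite-length wild, with a possible exception in characteristic two: the unsplit Dedekind-like rings with inseparable residue extension. We treat these in \S\ref{s:dedekind}, in equal and in mixed characteristic.

\section{Preliminaries}
Modules are left modules, and dimensions are taken over $K$.

\subsection{Quadratic extensions}
A \emph{quadratic extension} of $K$ is a ring $S\supset K$ of dimension two on each side. A \emph{generator} is any $s\in S\setminus K$. Then $S=K\oplus Ks=K\oplus sK$, and $s\lambda=\sigma(\lambda)s+\delta(\lambda)$ for an automorphism $\sigma$ and a $\sigma$-derivation $\delta$. Thus the quadratic extensions are the rings $S_s$ of dimension two. Fix $S$ and $s$.

\begin{lemma}\label{l:frobenius}
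Let $B$ be a $K$-submodule of an $S$-module, and let $C$ be an $S$-module. Then every $K$-linear map $C\to SB/B$ lifts to an $S$-linear map $C\to SB$.
\end{lemma}
\begin{proof}
Put $\tilde B=(S/K)\otimes_KB$, so that $b\mapsto s\otimes b$ is a bijection $B\to\tilde B$. Consider the $S$-linear map
\[
S\otimes_KB\to\Hom_K(S,\tilde B),\qquad r\otimes b\mapsto(r'\mapsto r'r\otimes b).
\]
The image of $1\otimes b+s\otimes b'$ takes the values $s\otimes b'$ at $1$ and $s\otimes b+s^2\otimes b'$ at $s$, so this map is bijective. By adjunction, every $K$-linear map $C\to\tilde B$ lifts to an $S$-linear map $C\to S\otimes_KB$. The lemma follows, since multiplication $S\otimes_KB\to SB$ induces a split surjection of $K$-modules $\tilde B\to SB/B$.
\end{proof}

Let $\theta:V\to V'$ be a $\sigma$-semilinear bijection. An $S$-module structure on the $K$-module $V\oplus V'$ is \emph{adapted to $\theta$} if $sv-\theta v\in V$ for all $v\in V$. Such structures exist: choose a basis $(v_j)$ of $V$, and identify $V\oplus V'$ with $S\otimes_KV$ by $v_j\mapsto1\otimes v_j$ and $\theta v_j\mapsto s\otimes v_j$. If $\delta=0$, this gives $sv=\theta v$ for all $v\in V$.

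\subsection{Standard presentations}
The following reduction extends parts (i) and (iii) of \cite[Remark 2.5]{BC}.

\begin{lemma}\label{l:standard}
Every semilinear clannish algebra is the product of one with a standard presentation (possibly zero) and of finitely many free products over $K$ of two semisimple quadratic extensions.
\end{lemma}
\begin{proof}
Let $s$ be a special loop at $\ell$. By (1) and (2), any occurrence of $s$ in a path in $Z$ lies in a subpath $asb$ with $a,b$ ordinary. Here $ab\in Z$ by (3), since $sb\notin Z$. Hence replacing $s$ by $s-\eta e_\ell$ in these paths, with $\eta\in K$, does not change the ideal of relations.

If $S_s=0$, then $e_\ell=0$ and we delete $\ell$. If $S_s=K$, then $s=\eta e_\ell$ for some $\eta$, and we delete $s$ and the paths in $Z$ containing it. If $S_s$ has dimension two and is not semisimple, its radical is a bimodule complement to $K$. The radical is then spanned by an element $s'=s-\eta$ with $s'\lambda=\sigma_s(\lambda)s'$ and $(s')^2=0$. We replace $s$ by the ordinary loop $s'$, and add $(s')^2$ to $Z$. Each operation preserves (1)--(3) and reduces the number of special loops. Finally, a vertex with two special loops is a connected component of $Q$, and contributes their free product.
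\end{proof}

From now on $R$ has a standard presentation. We write $S_\ell=S_s$ if the vertex $\ell$ carries the special loop $s$, and $S_\ell=K$ if it carries none.

\subsection{Words and strings and bands}\label{s:words}
We follow \cite[\S2.4]{BC}. The \emph{letters} are the \emph{direct} letters $a$ and \emph{inverse} letters $a^{-1}$, for $a$ ordinary, and the \emph{$*$-letters} $s^*=(s^*)^{-1}$, for $s$ special. The letters $a$ and $s^*$ have the head and tail of their arrows, and inversion exchanges head and tail. By (1)--(3) we can give each letter a sign $\pm1$ so that distinct letters with the same head and sign are of the form $a^{-1},b$ with $ab\in Z$. Let $Z_0$ be the set of paths $ab$ arising in this way. Let $\tilde R$ be defined like $R$, with $Z_0$ in place of $Z$, so that $R$ is a quotient of $\tilde R$.

A \emph{word} $w$ has an interval $I\subseteq\Z$ of \emph{positions}, a vertex $v_i$ for each $i\in I$, and a letter $w_i$ with head $v_{i-1}$ and tail $v_i$ whenever $i-1,i\in I$. The letters $w_i^{-1}$ and $w_{i+1}$ are required to have opposite signs. At each position $i$ there start two one-sided words
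\[
w_{>i}=w_{i+1}w_{i+2}\dots\quad\text{and}\quad(w_{\le i})^{-1}=w_i^{-1}w_{i-1}^{-1}\dots,
\]
with head $v_i$ and opposite signs. Here a word has the sign of its first letter, and there is an empty word of each sign at each vertex. Words are \emph{equivalent} if they differ by shifting and inversion.

A word is \emph{end-admissible} if $w_i$ or $w_{i+1}$ equals $s^*$ whenever $v_i$ carries a special loop $s$. It is \emph{relation-admissible} if no path in $Z$, with its special loops starred, occurs in $w$ or $w^{-1}$. Among words with both properties, the \emph{strings} are the finite ones and the \emph{bands} are the periodic ones with $I=\Z$. The \emph{descending strings} are those for which $w_{>i}$ and $(w_{\le i})^{-1}$ contain only finitely many direct letters, for one, and hence every, $i\in I$.

Let $H(\ell,\epsilon)$ be the set of one-sided words, finite or infinite, with head $\ell$ and sign $\epsilon$, which cannot be extended on the right by a $*$-letter. It is ordered lexicographically, by the rule that a direct letter precedes the end of a word, which precedes an inverse letter.

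\subsection{The modules $M(w,V)$ and their parameterizing rings}\label{s:modules}
Let $w$ be end-admissible. Draw a line with vertex set $I$ and an edge for each letter, labelled by the corresponding arrow. Orient it as $i\to i-1$ if $w_i$ is direct, and as $i-1\to i$ if $w_i$ is inverse. If $w_i=s^*$, compare the word $(w_{\le i-1})^{-1}$, starting at $i-1$, with the word $w_{>i}$, starting at $i$. If they differ, the tail of the edge is the position where the smaller one starts. This is the natural orientation of \cite[\S2.5]{BC}. If they agree, the reflection in this edge is a symmetry of $w$. All reflections preserving $w$ are of this kind.

Let $\Delta_w$ be the quotient of the line by the shifts and reflections which preserve $w$. An edge reversed by a reflection is folded into a \emph{mark} $s$ at an end vertex of $\Delta_w$. Thus $\Delta_w$ is a cycle, or a line with at most two marked ends.

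A \emph{representation} $V$ of $w$ consists of a $K$-module $V_i$ for each vertex of $\Delta_w$, a $\sigma_c$-semilinear bijection along each edge labelled $c$, and an $S_s$-module structure on $V_i$ for each mark $s$ at $i$. Transporting everything along the edges to one vertex, we identify representations with modules over a ring $R_w$. For a line with no, one or two marks, and for a cycle, this ring is respectively
\[
K,\qquad S_s,\qquad S_s*_KS_{s'},\qquad K[x,x^{-1};\tau].
\]
Here $\tau\in\Aut(K)$, and the embeddings of $K$ in $S_s$ and $S_{s'}$ may be twisted by automorphisms.

\begin{definition}
Put $M(w,V)=\bigoplus_iV_i$, with $V_i\subseteq e_{v_i}M(w,V)$. An ordinary arrow $a$ acts on $V_i$ by the bijection along the edge labelled $a$ with tail $i$, and as zero if there is no such edge. A special loop $s$ acts on a marked $V_i$ by the given structure. For an edge $i\to j$ labelled $s$, it acts on $V_i\oplus V_j$ by a structure adapted to the bijection $V_i\to V_j$.
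\end{definition}

The sign condition makes $M(w,V)$ an $\tilde R$-module. We shall see that, for descending strings and bands, it is an $R$-module whose isomorphism class does not depend on the adapted structures.

\begin{remark}\label{r:compare}
Suppose that all $\delta_s=0$, and use the adapted structures with $sv=\theta v$. Then $M(w,-)$ is an exact functor commuting with direct sums, so $M(w,V)\cong M(w,R_w)\otimes_{R_w}V$. Let $w$ be a string or band. In the four cases, $R_w$ has as a basis the element $1$, the elements $1,s$, the alternating monomials in $s,s'$, or the powers of $x$. The copies of this basis at the vertices of $\Delta_w$ form a basis of $M(w,R_w)$ indexed by $I$. Each edge of the line sends the basis vector at its tail to the one at its head, where the edges reversed by reflections are oriented away from a fundamental domain. These are the defining relations of $M(C_w)$ in \cite[\S2.6]{BC}, and the right action of $R_w$ is the one prescribed in \cite[\S\S2.8--2.11]{BC}. In particular that bimodule exists also for singular $q_s$.
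\end{remark}

\section{Proof of the main theorem}
\subsection{Clans}
We use the following variant of the clans of \cite{CB89}.

\begin{definition}
A \emph{paired set} is a set $X$ with an involution $x\mapsto\bar x$ and the following data. If $x\ne\bar x$, there is an automorphism $\tau_x$ of $K$, with $\tau_{\bar x}=\tau_x^{-1}$. If $x=\bar x$, then $x$ is either \emph{terminal} or \emph{special}. A special element comes with a semisimple quadratic extension $S_x$ and a generator of it.

A \emph{representation} of $X$ is a family of $K$-modules $M_x$, together with $\tau_x$-semilinear bijections $\theta_x:M_x\to M_{\bar x}$ for $x\neq\bar x$, satisfying $\theta_{\bar x}=\theta_x^{-1}$, and $S_x$-module structures on the $K$-modules $M_x$ for special $x$.
\end{definition}

\begin{definition}
A \emph{clan} is a map $p:Y\to X$ between finite paired sets, with a total order on each fibre. No compatibility with the involutions is required. A \emph{representation} $M$ consists of representations $(M_x)$ of $X$ and $(M_y)$ of $Y$, an increasing exhaustive filtration of each $M_x$ by $K$-submodules $U_y$ ($y\in p^{-1}(x)$), and identifications $M_y=U_y/U_y^-$. Here $U_y^-$ is the preceding step, or zero if $y$ is minimal. A \emph{morphism} is a morphism of representations of $X$ which preserves the filtrations and induces a morphism of representations of $Y$.
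\end{definition}

We call the $M_y$ the \emph{pieces} of $M_x$, and use square brackets for images in them.

\subsection{The derived clan}
Let $Y'$ be the set of pairs $(y,y')\in Y\times Y$ with $p(y')=\ov{p(y)}$, where we require $y'=y$ if $p(y)$ is terminal. Give it the involution $(y,y')\mapsto(y',y)$. Write $x=p(y)$. If $x\ne\bar x$, put $\tau_{(y,y')}=\tau_x$. If $x$ is special and $y<y'$, let $\tau_{(y,y')}$ be the automorphism $\sigma$ belonging to the generator of $S_x$. If $x=\bar x$, then $(y,y)$ has the same type, ring and generator as $x$. The \emph{derived clan} is the map $Y'\to Y$, $(y,y')\mapsto y$, with each fibre ordered by $y'$.

Given a representation $M$, we filter $M_y$ by submodules $F_{yy'}$. If $x$ is terminal, $F_{yy}=M_y$. If $x\ne\bar x$, then $F_{yy'}=[U_y\cap\theta_x^{-1}U_{y'}]$. If $x$ is special, with ring $S$ and generator $s$, then
\[
F_{yy'}=\begin{cases}[\{v\in U_y: Sv\subseteq U_{y'}\}]&(y'\ge y),\\ [U_y\cap SU_{y'}]&(y'<y).\end{cases}
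\]
Write $F^-_{yy'}$ for the preceding step, and $M_{(y,y')}=F_{yy'}/F^-_{yy'}$.

Call $(y,y')$ \emph{forward} if $x\ne\bar x$, in which case we put $f=\theta_x$, or if $x$ is special and $y<y'$, in which case we put $f=s$. For a forward pair consider the $K$-submodules
\[
A=U_y\cap f^{-1}U_{y'},\qquad A'=U_y^-\cap f^{-1}U_{y'},\qquad A''=U_y\cap f^{-1}U^-_{y'},
\]
where $f^{-1}$ denotes the preimage. Then
\begin{equation}\label{e:steps}
F_{yy'}=[A],\qquad F_{yy'}^-=[A''],\qquad F_{y'y}=[fA],\qquad F^-_{y'y}=[fA'].
\end{equation}
In the special case this uses $U_{y'}\cap SU_y=U_y+sA$ and $U_{y'}\cap SU_y^-=U_y^-+sA'$. Therefore $v\mapsto[v]$ and $v\mapsto[fv]$ induce bijections from $A/(A'+A'')$ to $M_{(y,y')}$ and $M_{(y',y)}$. The map $v\mapsto[fv]$ is $\tau_{(y,y')}$-semilinear, because in the special case $\delta(\lambda)v\in U_y\subseteq U_{y'}^-$. This defines $\theta_{(y,y')}$.

For a special pair $(y,y)$ put $A=U_y\cap s^{-1}U_y$, which is an $S$-module, and $B=A\cap U_y^-$. Then $U_y\cap SU_y^-=U_y^-+sB$, so that
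\begin{equation}\label{e:diag}
F_{yy}=A/B,\qquad F_{yy}^-=SB/B,\qquad M_{(y,y)}=A/SB.
\end{equation}
In particular $M_{(y,y)}$ is an $S$-module. We have now defined a representation $M'$ of the derived clan, functorially in $M$.

\subsection{The lifting property}\label{s:lifting}
We first decompose $M$. From each pair $\{x,\bar x\}$ with $x\ne\bar x$ select one element, and use only those forward pairs $(y,y')$ for which $p(y)$ is selected or special. For these, choose a $K$-complement $C_{yy'}$ to $A'+A''$ in $A$, and put $C_{y'y}=fC_{yy'}$. For a special pair choose an $S$-complement $C_{yy}$ to $SB$ in $A$. For a terminal pair choose a $K$-complement $C_{yy}$ to $U_y^-$ in $U_y$.

Each $C_{yy'}$ is an additive subgroup of $U_y$ which maps bijectively onto $M_{(y,y')}$. Hence, as additive groups,
\begin{equation}\label{e:decomp}
U_y=U_y^-\oplus\bigoplus_{y'}C_{yy'},\qquad M_x=\bigoplus_{p(y)=x}\bigoplus_{y'}C_{yy'}.
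\end{equation}
If $x$ is special and $y<y'$, then $C_{yy'}\oplus C_{y'y}=SC_{yy'}\cong S\otimes_KC_{yy'}$.

\begin{lemma}\label{l:lifting}
Every morphism $\psi:M'\to N'$ is induced by a morphism $\phi:M\to N$. In particular $M\cong N$ if and only if $M'\cong N'$.
\end{lemma}
\begin{proof}
We define $\phi$ on the summands in \eqref{e:decomp}. The symbols $A,A',B$ now refer to $N$.

Let $(y,y')$ be one of the forward pairs in use, and let $v$ belong to a basis of $C_{yy'}$. Choose $v_0\in A$ with $[v_0]=\psi_y[v]$. Since $\psi$ commutes with $\theta_{(y,y')}$, the difference $\psi_{y'}[fv]-[fv_0]$ lies in $F^-_{y'y}$. By \eqref{e:steps} it equals $[fv_1]$ for some $v_1\in A'$. Put $\phi(v)=v_0+v_1$. Then
\[
[\phi(v)]=\psi_y[v]\quad\text{and}\quad[f\phi(v)]=\psi_{y'}[fv].
\]
Extend $\phi$ linearly to $C_{yy'}$. Both equations persist, the second by semilinearity. Define $\phi$ on $C_{y'y}$ by $\phi(fv)=f\phi(v)$. In the special case this gives an $S$-linear map on $S\otimes_KC_{yy'}$.

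Let $(y,y)$ be special. The map $C_{yy}\to A/SB$ induced by $\psi$ is $S$-linear, so by semisimplicity it lifts to an $S$-linear map $\phi_0:C_{yy}\to A$. By \eqref{e:diag}, $v\mapsto\psi_y[v]-[\phi_0(v)]$ is a $K$-linear map $C_{yy}\to SB/B$. Lift it to an $S$-linear map $\phi_1$ by Lemma~\ref{l:frobenius}, and put $\phi=\phi_0+\phi_1$. For a terminal pair take any $K$-linear lift of $\psi_y$.

By construction $\phi$ is a morphism of representations of $X$. By \eqref{e:decomp} it preserves the filtrations and induces the $\psi_y$. If these are bijective then $\phi$ is an isomorphism, as the filtrations are finite.
\end{proof}

\subsection{Orbits}
Iterating, we obtain paired sets $X_0=X$, $X_1=Y$, $X_2=Y',\dots$, clans $p:X_{n+1}\to X_n$ with representations $M^{(n)}$, and spaces $M_y$ for all $y\in X_n$. Let $\Omega$ be the inverse limit of the $X_n$, with elements $\omega=(\omega_n)$. Since $p^2$ commutes with the involutions, $\Omega$ has two involutions $\alpha$ and $\beta$, given by
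\[
(\alpha_n\omega)_n=\ov{\omega_n},\qquad\text{where $\alpha_n=\alpha$ for $n$ even and $\alpha_n=\beta$ for $n$ odd.}
\]
They define an action of the infinite dihedral group $G$. Passing to the derived clan leaves $\Omega$ unchanged, and exchanges $\alpha$ with $\beta$. For $n\ge1$ we have
\begin{equation}\label{e:rec}
\omega_{n+1}=(\omega_n,(\alpha_{n+1}\omega)_n).
\end{equation}

\begin{lemma}\label{l:shape}
Let $E$ be a $G$-set and let $c:E\to Y$ satisfy $c(\beta e)=\ov{c(e)}$ and $pc(\alpha e)=\ov{pc(e)}$. Suppose that $\beta e=e$ when $c(e)$ is terminal, and $\alpha e=e$ when $pc(e)$ is terminal. Then there is a unique $G$-map $\iota:E\to\Omega$ with $\iota(e)_1=c(e)$. Moreover $\iota(e)=\iota(e')$ if and only if $c(ge)=c(ge')$ for all $g\in G$.
\end{lemma}
\begin{proof}
Formula \eqref{e:rec} forces $\iota(e)_n=c_n(e)$, where $c_0=pc$, $c_1=c$ and $c_{n+1}(e)=(c_n(e),c_n(\alpha_{n+1}e))$. By induction, $c_n(e)\in X_n$, $c_n(\alpha_ne)=\ov{c_n(e)}$, and $\alpha_ne=e$ if $c_n(e)$ is terminal. All the assertions follow.
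\end{proof}

We make $(\Omega,\alpha)$ a paired set. If $\alpha\omega=\omega$, then $\omega$ takes its type, ring and generator from $\omega_0$. Otherwise $\omega_n\ne\ov{\omega_n}$ for large even $n$, and we put $\tau_\omega=\tau_{\omega_n}$, which does not depend on $n$. Suppose that $\omega_0$ is special and $\alpha\omega\neq\omega$, and let $n$ be the largest even number with $\omega_n=\ov{\omega_n}$. Then $\omega_{n+1}$ and $(\alpha\omega)_{n+1}$ are distinct elements of one fibre. We call $\omega$ a \emph{source} for $\alpha$ if $\omega_{n+1}$ is the smaller. The same definitions apply to $\beta$, using odd $n$.

The \emph{itinerary} of $\omega$ is the sequence $((\alpha\beta)^k\omega)_1$, $k\ge0$. A term $y$ is a \emph{stop} if $y$ or $p(\bar y)$ is terminal.

\begin{lemma}\label{l:source}
Suppose that $\omega_0$ is special and $\alpha\omega\ne\omega$. The itineraries of $\omega$ and $\alpha\omega$ differ no later than at their first stop, and $\omega$ is a source if and only if its itinerary is lexicographically smaller.
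\end{lemma}
\begin{proof}
Suppose that $\omega_{2k}=\omega'_{2k}$. By \eqref{e:rec}, applied $2k$ times, $\omega_{2k+1}$ compares with $\omega'_{2k+1}$ as $((\alpha\beta)^k\omega)_1$ compares with $((\alpha\beta)^k\omega')_1$. Taking $\omega'=\alpha\omega$ shows that the itineraries differ, and gives the criterion.

Suppose they agree up to and including a stop. Then the orbit is the union of the chains $\omega,\beta\omega,\alpha\beta\omega,\dots$ and $\alpha\omega,\beta\alpha\omega,\dots$, each ending at a terminal fixed point. Corresponding members of these chains have the same image in $Y$. Hence $(g\omega)_1=(g\alpha\omega)_1$ for all $g$, and $\omega=\alpha\omega$ by \eqref{e:rec}, a contradiction.
\end{proof}

\subsection{Realizations}
A \emph{representation of $\Omega$} is a family $V=(V_\omega)$ which is a representation of both paired sets $(\Omega,\alpha)$ and $(\Omega,\beta)$. It is a direct sum of representations of the $G$-orbits. Its \emph{support} is the set of $\omega$ with $V_\omega\ne0$.

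\begin{definition}
A representation $M$ of the clan is a \emph{realization} of $V$ if there are decompositions
\[
M_x=\bigoplus_{\omega_0=x}V_\omega,\qquad U_y=\bigoplus_{\omega_0=p(y),\ \omega_1\le y}V_\omega,\qquad M_y=\bigoplus_{\omega_1=y}V_\omega
\]
with the following property. The structures on $(M_x)$ and $(M_y)$ are the direct sums of those given on $V$ for $\alpha$ and $\beta$ respectively, except that for a source $\omega$, the summand $V_\omega\oplus V_{\alpha\omega}$ (respectively $V_\omega\oplus V_{\beta\omega}$) carries a module structure adapted to $\theta_\omega$.
\end{definition}

Realizations always exist. A direct sum of realizations is a realization of the direct sum.

\begin{lemma}\label{l:derive}
If $M$ is a realization of $V$, then $M'$ is a realization of $V$ for the derived clan, and every realization for the derived clan arises in this way. Consequently a representation $M$ is isomorphic to a realization of $V$ if and only if $M'$ is.
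\end{lemma}
\begin{proof}
The filtrations $F_{yy'}$ can be computed separately on the summands belonging to the $\alpha$-orbits $\{\omega,\alpha\omega\}$. Put $y=\omega_1$ and $y'=(\alpha\omega)_1$, so that $\omega_2=(y,y')$. If $\omega_0$ is not special, or if $y=y'$, then clearly $V_\omega$ contributes only to the piece $(y,y')$, and the structure on the summand is passed on unchanged.

In the remaining case we may assume that $\omega$ is a source, so $y<y'$. For $0\ne v\in V_\omega$, the element $sv$ has the non-zero component $\theta_\omega v$ in $V_{\alpha\omega}$, and $SV_\omega=V_\omega\oplus V_{\alpha\omega}$. Thus $V_\omega$ contributes only to $(y,y')$, the space $V_{\alpha\omega}$ only to $(y',y)$, and $s$ induces $\theta_\omega$.

Given a realization for the derived clan, keep its adapted structures, and choose any for the sources with $\omega_0$ special but $\omega_2$ not special. This gives the required $M$. The last assertion follows from Lemma~\ref{l:lifting}.
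\end{proof}

\begin{lemma}\label{l:unique}
\begin{itemize}
\item[(i)] If $V$ and $W$ have isomorphic realizations, then $V\cong W$.
\item[(ii)] Suppose there is an $n$ such that, for $\omega$ in the support of $V$ and $m\ge n$, the element $\omega_m$ is special only if $\alpha_m\omega=\omega$. Then all realizations of $V$ are isomorphic. This applies if the support is finite.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A morphism $\phi$ between realizations has matrix entries $\phi_{\omega'\omega}:V_\omega\to W_{\omega'}$, for $\omega_0=\omega'_0$. By Lemma~\ref{l:derive} and induction, those with $\omega_n=\omega'_n$ are the matrix entries of the $n$th derived morphism. That morphism preserves filtrations, so $\phi_{\omega'\omega}=0$ if also $\omega_{n+1}<\omega'_{n+1}$. Thus $\phi$ is triangular for a total order, and taking diagonal entries respects composition. If $\phi$ is an isomorphism, then so is each $\phi_{\omega\omega}$.

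If $\alpha\omega=\omega$ is special, then $V_\omega$ and $W_\omega$ are summands in decompositions of $S$-modules, so $\phi_{\omega\omega}$ is $S$-linear. If $\alpha\omega\ne\omega$, choose an even $n$ with $\omega_n\ne\ov{\omega_n}$. The $n$th derived morphism commutes with $\theta_{\omega_n}$, which is a direct sum of maps $\theta_{\omega'}$, so its diagonal entries commute with $\theta_\omega$. The same applies to $\beta$.

(ii) The realization for the $n$th derived clan involves no choices. Apply Lemmas~\ref{l:derive} and~\ref{l:lifting}.
\end{proof}

\begin{theorem}\label{t:finite}
Realization gives a bijection, compatible with direct sums, between the isomorphism classes of finite-dimensional representations of $\Omega$ and those of the clan.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:unique} it remains to show that a finite-dimensional $M$ is isomorphic to a realization. The sum $\sum_{y\in X_n}\dim M_y$ does not depend on $n$. The number of its non-zero terms is non-decreasing, so it is constant from some even $n$ onwards. From then on, every non-zero $M_y$ has exactly one non-zero piece.

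Let $E$ be the $G$-stable set of those $\omega$ with $M_{\omega_m}\ne0$ for all $m$. For each $m\ge n$, the map $\omega\mapsto\omega_m$ is a bijection from $E$ to $\{y\in X_m:M_y\ne0\}$. Hence the spaces $V_\omega=M_{\omega_n}=M_{\omega_{n+1}}$ ($\omega\in E$), with their structures for $X_n$ and $X_{n+1}$, form a representation $V$ of $\Omega$, and $M^{(n)}$ is a realization of it. Apply Lemma~\ref{l:derive}.
\end{proof}

\subsection{The clan of a semilinear clannish algebra}\label{s:dictionary}
Let $X$ be the set of pairs $x=(\ell,\epsilon)$ which are not the head and sign of a $*$-letter. If $\ell$ has no special loop, put $\bar x=(\ell,-\epsilon)$ and $\tau_x=1$. If $\ell$ has a special loop $s$, then $x$ is special, with ring $S_s$ and generator $s$.

Let $Y$ consist of the direct and inverse letters and a terminal symbol $1_x$ for each $x\in X$. Pair $a^{-1}$ with $a$, and put $\tau_{a^{-1}}=\sigma_a$. The map $p$ sends a letter to its head and sign, and $1_x$ to $x$. Each fibre has the form $b<1_x<a^{-1}$ with $ab\in Z_0$, where $b$ or $a^{-1}$ may be absent.

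Representations of this clan are equivalent to $\tilde R$-modules. To a module $M$ correspond the spaces $M_x=e_\ell M$, the filtrations $bM\subseteq e_\ell M\cap\Ker a\subseteq e_\ell M$, and the bijections $e_{t(a)}M/(e_{t(a)}M\cap\Ker a)\to aM$.

Let $E$ be the set of pairs $(u,u')\in H(x)\times H(\bar x)$, for $x\in X$. Such a pair amounts to an end-admissible word $(u')^{-1}u$, or $(u')^{-1}s^*u$ if $x$ is special, together with a position and a direction which does not face a $*$-letter. Let $c(u,u')$ be the first letter of $u$, or $1_x$ if $u$ is empty. Let $\alpha$ exchange $u$ and $u'$. Let $\beta$ move the position across the first letter of $u$ and reverse the direction, doing nothing if $u$ is empty.

The map $\iota:E\to\Omega$ of Lemma~\ref{l:shape} is bijective. Its inverse reads the itineraries of $\omega$ and $\alpha\omega$ as far as their first terminal terms, and inserts the $*$-letters. Indeed, this much of the two itineraries determines every $(g\omega)_1$, and hence $\omega$.

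Thus orbits in $\Omega$ correspond to equivalence classes of end-admissible words $w$. A vertex $i$ of $\Delta_w$ corresponds to one element $\omega$ if $v_i$ has a special loop, and otherwise to a pair $\{\omega,\alpha\omega\}$. By Lemma~\ref{l:source}, the sources are the tails of the edges labelled by special loops. It follows that representations of the orbit are equivalent to representations of $w$, and that \emph{the realizations are exactly the modules $\bigoplus_wM(w,V_w)$}.

Let $b$ be an ordinary arrow. If the fibre over $\ov{p(b)}$ contains an inverse letter $a^{-1}$, we call $b^+=a$ the \emph{successor} of $b$. Different arrows have different successors. For an $\tilde R$-module $M$, define $\xi:bM\to b^+M$ to be multiplication by $a$, or by $as$ if $h(b)$ carries a special loop $s$. This map is semilinear, since in the second case $ab=0$. Put $\xi=0$ on $bM$ if $b$ has no successor. For any $K$-submodule $L\subseteq bM$ and any ordinary arrow $a$,
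\begin{equation}\label{e:succ}
aS_{h(b)}L=\xi L\quad\text{if }a=b^+,\qquad aS_{h(b)}L=0\quad\text{otherwise.}
\end{equation}

\begin{lemma}\label{l:relations}
If $V\ne0$, then $M(w,V)$ is an $R$-module if and only if $w$ is relation-admissible.
\end{lemma}
\begin{proof}
A path $r\in Z$ with a subpath in $Z_0$ is zero in $\tilde R$ and occurs in no word. Any other $r\in Z$ acts as $\xi^kb$, where $b$ is its rightmost arrow and the remaining ordinary arrows are the first $k$ successors of $b$.

In $M=M(w,V)$ we have $bM=\bigoplus_{\omega_1=b}V_\omega$. If $(\alpha\omega)_1$ is an inverse letter, then $\xi$ maps $V_\omega$ bijectively to $V_{\beta\alpha\omega}$. In the special case this is because $\omega$ is a source and $b^+$ kills $V_\omega$. Otherwise $\xi V_\omega=0$. Hence $rM\ne0$ exactly when $r$, with its special loops starred, occurs in $w$ or $w^{-1}$.
\end{proof}

\subsection{Finitely generated modules}
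A \emph{cyclic system} is a direct sum $P=\bigoplus P_i$ of finitely many $K$-modules, with semilinear maps $\xi:P_i\to P_{i^+}$ for some permutation $i\mapsto i^+$. It is \emph{finitely generated} if $P=\sum_{k\ge0}\xi^kN$ for a finite-dimensional graded subspace $N$. We use that $K[z;\tau]$ is a principal left and right ideal domain, and that a finitely generated module over it is the direct sum of a finite-dimensional module and a free one \cite[Chapter 3]{Jac}.

\begin{lemma}\label{l:cyclic}
Let $P$ be a finitely generated cyclic system. Then $\Ker\xi$ is finite-dimensional, and $\xi$ is injective on $\xi^kP$ for large $k$. If $\xi$ is injective on $P$, there are finite-dimensional graded subspaces $T$ and $C$ with
\[
\xi T=T\quad\text{and}\quad P=T\oplus\bigoplus_{k\ge0}\xi^kC.
\]
\end{lemma}
\begin{proof}
We may assume that $i\in\Z/m$ and $i^+=i+1$. Each $P_i$ is a finitely generated, hence noetherian, module over a skew polynomial ring in $z=\xi^m$. This gives the first two assertions.

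If $\xi$ is injective, write $P_0=T_0\oplus\bigoplus_kz^kD$ with $T_0=zT_0$ and $D$ finite-dimensional. The spaces $\xi^iP_{-i}$ ($0\le i\le m$) form a flag from $P_0$ down to $zP_0$. We can therefore write $D=D_0\oplus\dots\oplus D_{m-1}$ with $\xi^iP_{-i}=D_i\oplus\dots\oplus D_{m-1}\oplus zP_0$. Put $T_i=\xi^iT_0$, and let $C_{-i}\subseteq P_{-i}$ be the preimage of $D_i$ under $\xi^i$. The decomposition of $P_{-i}$ is checked by applying the injective map $\xi^i$.
\end{proof}

Let $M$ be a finitely generated $\tilde R$-module. Choose a finite-dimensional subspace $N$ which generates $M$ and is stable under the $e_\ell$ and the special loops. By \eqref{e:succ},
\begin{equation}\label{e:gen}
M=N+\sum_aS_{h(a)}aM,\qquad aM=\sum\xi^kbN,
\end{equation}
where $a$ is ordinary and the second sum is over the pairs $(k,b)$ such that $a$ is the $k$th successor of $b$. Call $a$ \emph{cyclic} if it is its own $k$th successor for some $k>0$. Then $aM$ is finite-dimensional for non-cyclic $a$, and $P=\bigoplus_{a\text{ cyclic}}aM$ is a finitely generated cyclic system.

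Let $\Pi$ be the set of $\omega\in\Omega$ such that each pair $(g\omega)_2$ ($g\in G$) consists of a direct and an inverse letter. Split it into $\Pi^+$ and $\Pi^-$ according to whether $\omega_1$ is direct or inverse. Both $\alpha$ and $\beta$ exchange $\Pi^+$ with $\Pi^-$. The map $\pi\mapsto\pi_1$ identifies $\Pi^+$ with the set of cyclic arrows, and $\beta\alpha$ with the successor map. Hence for $n\ge1$ the map $\pi\mapsto\pi_n$ is injective on $\Pi$, and $\pi_n\ne\ov{\pi_n}$.

\begin{lemma}\label{l:infinite}
If $y\in X_n$ and $M_y$ is infinite-dimensional, then $y=\pi_n$ for some $\pi\in\Pi$.
\end{lemma}
\begin{proof}
We first show that $M_{(y,y')}$ is finite-dimensional for each $(y,y')\in X_2$ which does not consist of a direct and an inverse letter. If $y=a$ is direct and $y'$ is not inverse, then $F_{yy'}\subseteq aM$ is killed by $\xi$. It is finite-dimensional by Lemma~\ref{l:cyclic} if $a$ is cyclic, and by \eqref{e:gen} otherwise. The case when $y'$ is direct is symmetric. In \eqref{e:decomp}, the $C_{yy'}$ with $y$ or $y'$ direct add up to $M_x\cap\sum_aS_{h(a)}aM$. This has finite codimension by \eqref{e:gen}, so the remaining pieces are finite-dimensional too.

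An infinite-dimensional $M_y$ has an infinite-dimensional piece. So $y=\omega_n$ for some $\omega$ with all $M_{\omega_m}$ infinite-dimensional. The set of such $\omega$ is $G$-stable, and hence lies in $\Pi$ by the first paragraph.
\end{proof}

Put $\Pi_n=\Pi^+$ for $n$ even and $\Pi_n=\Pi^-$ for $n$ odd. By \eqref{e:rec} and induction, $\pi_{n+1}$ is minimal in its fibre for $\pi\in\Pi_n$, and maximal for $\pi\in\Pi\setminus\Pi_n$. For $n\ge1$ we thus have a cyclic system $P^{(n)}=\bigoplus_{\pi\in\Pi_n}M_{\pi_n}$, in which $\pi^+=\alpha_{n+1}\alpha_n\pi$ and $\xi$ is the composition
\begin{equation}\label{e:xi}
M_{\pi_n}\xrightarrow{\ \theta\ }M_{(\alpha_n\pi)_n}\twoheadrightarrow M_{(\alpha_n\pi)_{n+1}}\xrightarrow{\ \theta\ }M_{(\pi^+)_{n+1}}\hookrightarrow M_{(\pi^+)_n}.
\end{equation}

\begin{lemma}\label{l:shift}
The maps $\theta$ identify $P^{(1)}$ with $P$, and $P^{(n+1)}$ with $\xi P^{(n)}$, compatibly with $\xi$.
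\end{lemma}
\begin{proof}
For $n\ge0$, the maps $\theta$ take $P^{(n+1)}$ bijectively to $L=\bigoplus_{\pi\in\Pi_n}M_{\pi_{n+1}}$. This is $P$ if $n=0$, and $\xi P^{(n)}$ if $n\ge1$. Let $\pi\in\Pi_n$, $y=\pi_{n+1}$ and $y'=(\alpha_n\pi)_{n+1}$. Then $(y,y')$ is forward, with $y$ minimal and $y'$ maximal. By \eqref{e:steps} the composition
\[
M_y\twoheadrightarrow M_{(y,y')}\xrightarrow{\ \theta\ }M_{(y',y)}\hookrightarrow M_{y'}
\]
is $v\mapsto[fv]$. So $\xi$ is $v\mapsto[f\theta v]$ on $P^{(n+1)}$, while on $L$ it is $v\mapsto\theta[fv]$.
\end{proof}

\begin{theorem}\label{t:fg}
Every finitely generated $\tilde R$-module $M$ is isomorphic to a finite direct sum of modules $M(w,V_w)$ with $V_w$ finite-dimensional. Each $w$ is periodic, or has only finitely many direct letters in $w_{>i}$ and $(w_{\le i})^{-1}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:cyclic} and~\ref{l:shift} there is an even $n\ge2$ such that $\xi$ is injective on $P^{(n)}$, and we can write $P^{(n)}=T\oplus\bigoplus_k\xi^kC$. We work with the clan $X_{n+1}\to X_n$, and write $c(\omega)=\omega_{n+1}$. Note that $X_{n+1}$ has no special elements, since $X_1$ has none. By Lemma~\ref{l:derive} it suffices to show that $M^{(n)}$ is a realization of a suitable representation of $\Omega$.

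By \eqref{e:xi}, the filtrations at $\Pi$ look as follows. For $\pi\in\Pi^-$, the space $M_{\pi_n}$ equals its top piece $M_{c(\pi)}$, because $\xi$ is injective. For $\pi\in\Pi^+$, the bottom step $M_{c(\pi)}$ of $M_{\pi_n}$ is the $\pi$-component of $\xi P^{(n)}$. It has the complement $C_\pi$.

(a) \emph{Cutting.} Form a new clan by deleting $c(\Pi)$ from $X_{n+1}$ and making the $\pi_n$ ($\pi\in\Pi$) terminal. Let $M^\circ$ be its representation obtained from $M^{(n)}$ by replacing $M_{\pi_n}$ with $M_{\pi_n}/M_{c(\pi)}\cong C_\pi$ for $\pi\in\Pi^+$, and with zero for $\pi\in\Pi^-$. All its pieces are finite-dimensional by Lemma~\ref{l:infinite}. By Theorem~\ref{t:finite}, $M^\circ$ is a realization of a finite-dimensional representation $V^\circ$ of the inverse limit for the new clan. Let $E^\circ$ be the support of $V^\circ$, with its map $c:E^\circ\to X_{n+1}\setminus c(\Pi)$.

(b) \emph{Reattaching.} Consider the $e\in E^\circ$ with $pc(e)=\pi_n$ for some $\pi\in\Pi$. They have $\pi\in\Pi^+$ and are fixed by $\alpha$. For each of them, redefine $\alpha e$ by adjoining a \emph{ray} of new elements
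\[
ge\quad(g=\alpha,\ \beta\alpha,\ \alpha\beta\alpha,\ \dots),\qquad\text{with } c(ge)=c(g\pi).
\]
Let $E$ be the disjoint union of $E^\circ$, the rays and $\Pi$. It satisfies the hypotheses of Lemma~\ref{l:shape} for the clan $X_{n+1}\to X_n$.

We claim that $\iota:E\to\Omega$ is injective. Suppose that $c(ge)=c(ge')$ for all $g$. The subset $E^\circ$ is characterized by the condition $c(e)\notin c(\Pi)$, and $c$ also detects where its involution was changed. So if $e\in E^\circ$, then $e'\in E^\circ$, and the same equations hold for the original action on $E^\circ$. Hence $e=e'$ by \eqref{e:rec}. If $e$ lies on a ray, translate it into $E^\circ$. If $e\in\Pi$, then the orbit of $e'$ misses $E^\circ$, so $e'\in\Pi$, and $c$ is injective on $\Pi$. This proves the claim, and we regard $E$ as a subset of $\Omega$.

For $e\in E^\circ$, the itineraries computed in the two clans agree up to and including the first stop for the new clan. By Lemma~\ref{l:source}, the sources are the same for both clans.

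(c) \emph{The realization.} Put $V_e=V_e^\circ$ for $e\in E^\circ$. For $\pi\in\Pi^+$ put $V_\pi=T_\pi$ and $V_{\alpha\pi}=\theta T_\pi$. If a ray is attached at $e$, so that $V_e\subseteq C_\pi$ for some $\pi$, put
\[
V_{(\beta\alpha)^ke}=\xi^kV_e,\qquad V_{\alpha(\beta\alpha)^ke}=\theta\xi^kV_e\qquad(k\ge0).
\]
The bijections between the new spaces are the restrictions of the maps $\theta$ of $M^{(n)}$. By the decomposition of $P^{(n)}$ and the description of the filtrations at $\Pi$, the spaces $M_{\pi_n}$ and $M_{c(\pi)}$ are the direct sums of the appropriate $V_e$, compatibly with the filtrations and with $\theta$. Elsewhere $M^{(n)}$ agrees with $M^\circ$. Thus $M^{(n)}$ is a realization of $V$.

Each $V_e$ is finite-dimensional, and $E$ consists of finitely many orbits. Each orbit is finite, or is finite apart from rays. Going outwards along a ray, one reads for the original clan the letters $(\alpha(\beta\alpha)^k\pi)_1$ with $\pi\in\Pi^+$, which are inverse letters. The theorem follows from \S\ref{s:dictionary}.
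\end{proof}

\subsection{Completion of the proof}
Let $w$ be a descending string or band, and let $V$ be a finite-dimensional $R_w$-module. By Lemma~\ref{l:relations}, $M(w,V)$ is an $R$-module. If $\Delta_w$ is infinite, then all but finitely many of its edges point away from a fixed vertex. This includes the special edges, by the definition of their orientation. So $M(w,V)$ is generated by finitely many of the $V_i$.

For all but finitely many $\omega$ in the orbit of $w$, the pair $\omega_2$ consists of a direct and an inverse letter, and so is not special. Since no $X_m$ with $m$ odd has special elements, Lemma~\ref{l:unique}(ii) applies. Hence the isomorphism class of $M(w,V)$ depends only on that of $V$.

Now consider families $(V_w)$ of finite-dimensional $R_w$-modules, almost all zero, indexed by representatives of the equivalence classes of descending strings and bands. The assignment $(V_w)\mapsto\bigoplus_wM(w,V_w)$ is compatible with direct sums. It is injective on isomorphism classes by Lemma~\ref{l:unique}(i). It reaches every finitely generated $R$-module by Theorem~\ref{t:fg} and Lemma~\ref{l:relations}. The Main Theorem now follows from the Krull--Schmidt theorem for $R_w$-modules of finite length. \qed

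\begin{proof}[Proof of the Corollary]
If $\delta_s=0$ and $q_s$ is normal and semisimple, then $S_s$ is a semisimple quadratic extension. A vertex with two special loops gives a factor of $R$ with no strings and a single class of bands $w$. For this factor both $R_w$ and $M(C_w)$ are the factor itself, and there is nothing to prove. The remaining factor has a standard presentation, and $M(w,V)$ is finite-dimensional exactly when $w$ is a string or band. Apply the Main Theorem and Remark~\ref{r:compare}.
\end{proof}

\section{Examples}
\subsection{An inseparable quadratic extension}
Let $K=k(\zeta)$ be an inseparable quadratic field extension, so that $k$ has characteristic two and $\zeta^2\in k$. Take one vertex, with an ordinary loop $a$ and a special loop $s$. Let the automorphisms be trivial, and put $Z=\{a^2\}$, $\delta_s=d/d\zeta$ and $q_s=x^2$. Then $S_s\cong\End_k(K)$, so the presentation is standard. No change of generator of $S_s$ removes the derivation, since $K$ is not a bimodule summand of $S_s$.

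An $S_s$-module has the form $K\otimes_kU$, and $a$ acts on it as $u+\zeta v$ with $u,v\in\End_k(U)$. The relation $a^2=0$ says that $uv=vu$ and $u^2=\zeta^2v^2$. Thus $R$ is Morita equivalent to
\[
k[u,v]/\ideal{u^2-\zeta^2v^2}\cong k+zK[z],
\]
and the Main Theorem classifies the finitely generated modules for this ring. The finite-dimensional modules for its separable analogue are treated in \cite[\S4.2]{BC}.

\subsection{Dedekind-like rings}\label{s:dedekind}
Let $\Gamma$ be a commutative discrete valuation ring with uniformizer $\varpi$ and residue field $K$. Let $k\subset K$ be a subfield with $[K:k]=2$, and let $\Lambda\subset\Gamma$ be its preimage. This is a noetherian local ring with maximal ideal $\varpi\Gamma$. The complete rings of this form are the unsplit Dedekind-like rings of \cite{KL}, whose modules are classified there when $K/k$ is separable. We need neither separability nor completeness. As in \cite{KL,BD}, we describe a $\Lambda$-module by data over $\Gamma$ together with a gluing over $k$.

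Put $S=\End_k(K)$, a semisimple quadratic extension of $K$. An $S$-module is the same as a $K$-vector space with a $k$-form, that is, a space $K\otimes_kU$. For $N\ge1$ consider the clan in which $X$ consists of two special elements $0$ and $1$, both with ring $S$, and the fibres over them are
\[
y_1<\dots<y_N<y_\infty\qquad\text{and}\qquad y'_\infty<y'_N<\dots<y'_1.
\]
Here $y_j$ is paired with $y'_j$ by the identity automorphism for $j\le N$, while $y_\infty$ and $y'_\infty$ are terminal. The inverse limits for these clans increase with $N$. Let $\Omega_\Lambda$ be their union.

\begin{theorem}
The finitely generated $\Lambda$-modules have the Krull--Schmidt property. The isomorphism classes of indecomposables correspond bijectively to the isomorphism classes of indecomposable finite-dimensional representations of $\Omega_\Lambda$, with one omitted: the simple $S$-module on the one-element orbit with $\omega_1=y'_\infty$.
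\end{theorem}
\begin{proof}
Consider the category of maps $d:P_1\to P_0$ between finitely generated free $\Lambda$-modules, with image in the radical of $P_0$. Each is the direct sum of a minimal presentation of its cokernel and of copies of $\Lambda\to0$, in a way which is unique up to isomorphism.

Put $L_i=\Gamma\otimes_\Lambda P_i$. Then $M_i=L_i/\varpi L_i$ is an $S$-module, and $P_i$ is the preimage of its $k$-form. So our category is equivalent to that of $\Gamma$-linear maps $d:L_1\to\varpi L_0\subseteq L_0$, with $L_i$ free of finite rank, together with $S$-module structures on the $M_i$. The morphisms are the pairs of $\Gamma$-linear maps which commute with $d$ and are $S$-linear modulo $\varpi$.

By the Smith normal form we can write $L_i=\bigoplus_jL_i^j$, with $1\le j\le\infty$, so that $L_1^j=L_0^j$ and $d=\varpi^j$ on it for finite $j$, and $dL_1^\infty=0$. Restrict to those $d$ whose finite exponents are at most $N$. Filter $M_0$ by the images of the $L_0\cap\varpi^{-j}dL_1$. Filter $M_1$ by the images of $\Ker d$ and of the $d^{-1}(\varpi^jL_0)$. The pieces are the reductions of the $L_i^j$, and $\varpi^{-j}d$ induces a bijection between the two with finite index $j$. This defines an additive functor to the finite-dimensional representations of the clan. It is dense, as one sees by splitting the filtrations, and it reflects isomorphisms by Nakayama's lemma.

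It is also full. A pair of maps $g_0,g_1$, with components $g^{ij}$ from index $j$ to index $i$, commutes with $d$ if and only if
\[
g_0^{ij}\varpi^j=\varpi^ig_1^{ij}\qquad\text{for all }i,j,\quad\text{where }\varpi^\infty=0.
\]
For $i<j$ we can choose $g_0^{ij}$ freely, and then $g_1^{ij}$ is determined and is zero modulo $\varpi$. For $i>j$ the same holds with $g_0$ and $g_1$ exchanged. For $i=j<\infty$ the two components must be equal, and for $i=j=\infty$ there is no condition. Modulo $\varpi$ these are exactly the conditions for a morphism of representations of the clan.

The functor therefore induces a bijection on isomorphism classes. Now apply Theorem~\ref{t:finite} and let $N$ grow. The omitted representation corresponds to $\Lambda\to0$.
\end{proof}

The finite orbits are again lines and cycles, with parameterizing rings $K$, $S$, $S*_KS$ and $K[x,x^{-1};\tau]$, where $\tau\in\Aut(K/k)$. In the inseparable case $\tau=1$, so the finite-dimensional modules for the last ring are given by rational canonical forms. A module for $S*_KS$ is a $K$-vector space with two $k$-forms. Writing $K=k(\zeta)$, this is a pair of square matrices $A,B$ over $k$ with $A+\zeta B$ invertible, up to simultaneous equivalence, and such pairs are classified by the theory of regular matrix pencils. Thus the classification is explicit, and the inseparable rings are tame in the sense of \cite{KL}.

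\end{document}
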